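# Hidden modes, information and synchronisation in multiplex networks of shift maps

Claude

*Autonomous unpublished manuscript*

## Abstract

In multiplex networks of shift maps the Lyapunov spectrum follows from the Laplacian, but the information shared by two nodes has been described through a proposed bound, the gap between the two largest exponents. We calculate Shannon's mutual information rate itself, at fine but finite resolution. Modes that symmetry hides from a node leak into its signal through the modulo operation, so the rate is not in general a sum of Lyapunov exponents. For every connected network we obtain its exact weak-coupling limit, with an error per node that is uniform in the size. For two all-to-all layers of $N_1$ nodes joined by any number $\ell$ of one-to-one interlinks, we prove that at fixed small coupling the rate is $\frac12\log[N_1\ell(N_1-\ell+1)]+O(\log\log N_1)$, exceptional couplings apart. We also show that complete synchronisation requires more than three quarters of the nodes to be interlinked, and that this fraction is sharp.

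## Introduction

Many extended systems, from neural circuits to coupled infrastructures, consist of networks that are linked to one another [1]. Such a system needs units that are independent enough to produce information and connected enough to share it. One would like to read this balance from the wiring.

Much is known about the spectral side of the problem. The Laplacian of a multiplex governs diffusion and synchronisability [2,3]. Its spectral gap has an abrupt transition [4], which has been located for one-to-one interconnections [5] and studied for regular ones [6]. Partial interconnection was treated by mean-field and perturbation methods in Ref. [7], and master stability equations for several layers were derived in Ref. [8]. Sums of Lyapunov exponents have been calculated for large multiplex networks [9] and for coupled cat maps [10], and estimated from local measurements in lattices [11].

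The closest work to ours is that of Baptista, Szmoski, Pereira and de Souza Pinto [12]. For two equal layers of shift maps with ring, star or all-to-all topology, they derived the Lyapunov exponents from the mean-field eigenvalues of Ref. [7]. They measured information by $I_C=\lambda_1-\lambda_2$, proposed in Ref. [13] as an upper bound for the mutual information rate (MIR). They concluded that the fraction $\alpha$ of interlinked nodes controls the behaviour.

In this work we calculate the MIR itself. If every mode is visible from each node, embedding theory [14] leads one to expect that the nodes share all the entropy of the network. The symmetric networks of Ref. [12] are far from that situation: a node in an all-to-all multiplex sees at most five modes, however large the network is.

Our results show that the hidden modes still contribute, and can dominate. At weak coupling the two ends of an interlink share three quarters of the entropy of two large rings. In all-to-all networks of $N$ nodes the MIR grows as $\log N$ for one interlink or for $\alpha=1$, and as $\frac32\log N$ for fixed $0<\alpha<1$. By contrast, $I_C$ never exceeds $\log2$ in these regimes. We also obtain the exact spectrum of the all-to-all networks, and the sharp value of $\alpha$ needed for synchronisation.

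## Methods

We take two layers of $N_1\ge2$ nodes, with $N=2N_1$. In the symmetric configuration the layers are equal and $\ell=\alpha N_1\ge1$ nodes are joined to their replicas. The case $\ell=1$ is a bottleneck. Intralinks have weight $\varepsilon$, interlinks have weight $\sigma$ (written $\gamma\alpha$ in Ref. [12]), and $M$ is the weighted Laplacian. In statements about *any network*, $M$ is the Laplacian of an arbitrary connected undirected graph with positive weights.

The dynamics on $[0,1)^N$ is
$$x_{k+1}=Jx_k-d_k,\qquad J=2\mathbb I-M,\qquad d_k=\lfloor Jx_k\rfloor. \tag{1}$$
We call $d_k$ the *carry*. The initial state has any bounded density. If
$$M_{ii}\le2\quad\text{for all }i, \tag{2}$$
then $J/2$ is a stochastic matrix and $d_k\in\{0,1\}^N$.

The Lyapunov exponents are $\log|2-\mu|$, with $\mu$ an eigenvalue of $M$. For an invariant subspace $K$, let $\Lambda(K)$ be the sum of the positive exponents in $K$, and $\Pi_K$ the orthogonal projection onto $K$. Chaos is measured by $H_{KS}=\Lambda(\mathbb R^N)$. Complete synchronisation is linearly stable when all nonzero $\mu$ lie in $(1,3)$.

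The record of a nonempty set $U$ of nodes at resolution $\delta$ is $y^U=(\lfloor x^{(i)}_k/\delta\rfloor)_{i\in U,\,k<n}$. Likewise, a sequence written without its time index, such as $d$, means its first $n$ terms. Information is measured by Shannon's rate,
$$\mathrm{MIR}=\lim_{n\to\infty}\tfrac1n I(y^U;y^V). \tag{3}$$
We do not assume stationarity, and every statement about the MIR holds for both the upper and the lower limit. The resolution is any $\delta<\delta_0$, where $\delta_0>0$ depends on $M$ and is defined below. The modes visible from $U$ form the subspace
$$K_U=\mathrm{span}\{M^je_i:\ i\in U,\ j\ge0\},\qquad \Pi_U=\Pi_{K_U}. \tag{4}$$
It contains every eigenvector that has a simple eigenvalue and does not vanish on $U$. In particular it contains the constant vector $\mathbf 1$.

Terms $O(\cdot)$ and $o(\cdot)$ in the derivations refer to $n\to\infty$ and may depend on the network. The letters $C$ and $c$ denote positive absolute constants. For the relative entropy $\mathcal D$ we use Pinsker's inequality and the standard bounds [15]
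$$\mathbb E_Pf\le\log\mathbb E_Qe^f+\mathcal D(P\|Q),\qquad P(A)\le\frac{\log2+\mathcal D(P\|Q)}{\log(1/Q(A))}. \tag{5}$$

## Results

### Shift map networks

Three statements hold for any network. First, at every coupling,
$$\log2\le\Lambda(K_U\cap K_V)\le\mathrm{MIR}\le H_{KS}. \tag{6}$$

Second, write $M=tM_0$. Apart from *resonant* values of $t$, of which each bounded interval contains finitely many,
$$I(y^U;y^V)=I(\Pi_Ud;\Pi_Vd)+O(\log n). \tag{7}$$
A node therefore sees the projected carries, and these also depend on the hidden modes.

Third, let $\xi$ be uniform on $\{0,1\}^N$. At non-resonant couplings satisfying (2),
$$\boxed{\ |\mathrm{MIR}-I_0|\le2N\phi(\eta),\qquad I_0=I(\Pi_U\xi;\Pi_V\xi).\ } \tag{8}$$
Here $\phi(\eta)=H_2(\eta)+\eta\log2$, with $H_2$ the binary entropy, and
$$\eta^2=\frac12\Big(\log2-\frac{H_{KS}}N\Big)\le\frac{\log2}{2}\,\frac{\operatorname{tr}M}{N}.$$
The last inequality follows from $\log2-\log^+|2-\mu|\le\mu\log2$. Since $I_0$ does not depend on $t$, it is the exact limit of the MIR as $t\to0$.

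To derive these statements we first count carries, using the multiplicity argument for piecewise affine maps [16,17]. Consider $z\mapsto J'z+b_k\pmod1$ on $[0,1)^r$. Here $J'$ is symmetric, its positive exponents sum to $\Lambda'$, and the drive $b_k$ is any sequence in a fixed bounded set. Then, uniformly in the drive,
$$\#\{\text{carry sequences of length }n\}\le e^{n\Lambda'+o(n)}. \tag{9}$$

Indeed, $m$ consecutive carries are decided by comparing the $rm$ numbers $(J'^jz)_i$, $1\le j\le m$, with thresholds. For each number, the thresholds lie in a translate of a finite set that does not depend on the drive. A cube of sufficiently small side $\rho_m$ thus meets at most one threshold per number, and splits into at most $(rm+1)^r$ pieces. If cubes are aligned with the eigenvectors, the image of each piece is covered by $2^re^{m\Lambda'}$ cubes of side $\rho_m$. Iterating gives a growth rate of at most $\Lambda'+\frac rm\log(2rm+2)$, and $m$ is arbitrary.

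In the other direction, two orbits of (1) with the same $d$ satisfy $\|J^n(x_0-\tilde x_0)\|\le\sqrt N$. For invariant $K$, the carries therefore confine $\Pi_{K^\perp}x_0$ to a volume $O(e^{-n\Lambda(K^\perp)})$. Comparing its differential entropy given $\Pi_Kx_0$, before and after revealing $d$, gives
$$H(d\mid\Pi_Kx_0)\ge n\Lambda(K^\perp)-O(1). \tag{10}$$
Taking $K=0$ and using (9), we obtain $H(d)=nH_{KS}+o(n)$.

We now relate carries to records. Since
$$x_k^{(i)}=e_i^TJ^kx_0-\sum_{j<k}e_i^TJ^{k-1-j}d_j,$$
once $\Pi_Ud$ is known, $y^U$ depends only on the position of $x_0$ relative to $O(n)$ hyperplanes. This leaves $O(n^N)$ possibilities, so
$$H(y^U\mid\Pi_Ud)=O(\log n). \tag{11}$$
The upper bound in (6) follows.

Let $S$ be the time shift and $\chi(z)=\det(z\mathbb I-J)$. Equation (1) reads $(S-J)x=-d$, whence
$$\chi(S)x=-\operatorname{adj}(S-J)\,d. \tag{12}$$
The right side takes finitely many values. Component $i$ of the left side is a fixed combination of $N+1$ consecutive states of node $i$. There is thus a resolution $\delta_0$ below which the record of node $i$ determines this component exactly, for all $k<n-N$.

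For the lower bound in (6) we use a volume argument familiar from data-rate theorems [18]. Take two orbits with the same $y^U$ and the same first $N$ carries. For $i\in U$, the sequences $x_k^{(i)}-\tilde x_k^{(i)}$ and $e_i^TJ^k(x_0-\tilde x_0)$ are both annihilated by $\chi(S)$ and agree for $k<N$. Hence they agree for $k<n$. The last $N$ of these identities give $\|J^{n-N}\Pi_U(x_0-\tilde x_0)\|=O(1)$.

Divide $K=K_U\cap K_V$ into boxes with sides $\max(1,|2-\mu|)^{-n}$ along its eigenvectors, and let $\Xi$ be the box containing $\Pi_Kx_0$. We have shown that $H(\Xi\mid y^U)$ and $H(\Xi\mid y^V)$ are $O(1)$. Therefore
$$I(y^U;y^V)\ge H(\Xi)-O(1)\ge n\Lambda(K)-O(1).$$
As $\mathbf 1\in K$, this proves (6).

To obtain (7), expand
$$\operatorname{adj}(S-J)=\sum_{j=0}^{N-1}t^j(S-2)^{N-1-j}A_j .$$
Here $A_0=\mathbb I$ and each $A_j+M_0A_{j-1}$ is a multiple of $\mathbb I$, so the vectors $A_je_i$ span $K_i$. For $t$ in a bounded interval the carries lie in a finite set. The right side of (12), at a given node and time, is then one of finitely many polynomials in $t$. Call $t$ resonant if two distinct polynomials that can occur at this $t$ agree there.

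At any other $t$, the record determines each coefficient $(S-2)^{N-1-j}e_i^TA_jd$. Given the first $N$ carries, it then determines $e_i^TA_jd_k$ recursively for all $k<n-N$. Hence $H(\Pi_Ud\mid y^U)=O(1)$, which with (11) proves (7).

For (8) we use Marton's inequality [19]: any law $P$ on $\{0,1\}^m$ can be coupled to the uniform law so that the expected fraction of differing bits is at most $[(m\log2-H(P))/2m]^{1/2}$. We can thus couple $d$ to independent copies $(\xi_k)_{k<n}$ of $\xi$, with an expected fraction of differences at most $\eta+o(1)$.

The array $\Delta=(d_k-\xi_k)_{k<n}$ has entries $0,\pm1$. Since $\phi$ is concave, increases on $[0,2/3]$, and $\eta<2/3$, we have $H(\Delta)\le nN\phi(\eta)+o(n)$. Given $\Delta$, the projections of the two sequences determine each other by linearity. Conditioning on $\Delta$ changes a mutual information by at most $H(\Delta)$. Thus $|I(\Pi_Ud;\Pi_Vd)-nI_0|\le2H(\Delta)$, which proves (8).

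### All-to-all networks

Let both layers be all-to-all, and put $a=\varepsilon N_1$. Each node and its replica form a pair $p$, which obeys
$$x^p_{k+1}=J_px^p_k+b_k-d_k^p,\qquad J_p=(2-a)\mathbb I-\sigma_p\begin{pmatrix}1&-1\\-1&1\end{pmatrix}. \tag{13}$$
Here $\sigma_p=\sigma$ for linked pairs and $\sigma_p=0$ otherwise. The drive $b_k\in[0,a]^2$ is $a$ times the two layer means.

Let $u$ equal $+1$ on the linked nodes of the first layer, $-1$ on those of the second, and $0$ elsewhere. Define $v$ in the same way on the unlinked nodes, and let $F=\mathrm{span}(\mathbf 1,u,v)$. On $F^\perp$ we have $J=\bigoplus_pJ_p$, while
$$Mu=(a+2\sigma)u-a\alpha(u+v),\qquad Mv=av-a(1-\alpha)(u+v).$$
The spectrum of $M$ therefore consists of $0$, of $a$ repeated $N-\ell-2$ times, of $a+2\sigma$ repeated $\ell-1$ times, and of
$$\mu_\pm=\tfrac12\Big[a+2\sigma\pm\sqrt{(a+2\sigma)^2-8a\sigma\alpha}\,\Big]. \tag{14}$$
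This elementary calculation gives all the Lyapunov exponents. For $\alpha<1$ we have $0<\mu_-<a<\mu_+<a+2\sigma$. Then $\mu_-=2\sigma\alpha a/\mu_+$ lies strictly below its mean-field value $2\sigma\alpha$, so the mean-field spectrum used in Ref. [12] is not exact.

For the rest of this subsection, assume that $a+\sigma\le2$, that the coupling is non-resonant, and that $a\ne2\sigma$ if $\alpha=1$. For any two nodes we will prove
$$\frac{H_{KS}}{2N}\log_2N-C\le\mathrm{MIR}\le3\log N+C. \tag{15}$$
If $a<1$, then $H_{KS}\ge N_1\log(2-a)$ and the MIR is of order $\log N$. If $a\ge1$, all eigenvalues other than $0$ and $\mu_-$ lie in $[1,3]$, and (6) gives $\mathrm{MIR}\le2\log2$.

Moreover, there is an absolute constant $\tau_0>0$ such that, whenever $a+2\sigma\le\tau_0$,
$$\boxed{\ |\mathrm{MIR}-\Phi|\le C\log\log N,\qquad \Phi=\tfrac12\log\big[N_1\,\ell\,(N_1-\ell+1)\big],\ } \tag{16}$$
for all $N_1$, all $\ell$ and any two nodes.

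We start by reducing the MIR to one entropy. The eigenvalues belonging to $F$ are simple eigenvalues of $M$, and the formulas for $Mu$ and $Mv$ show that their eigenvectors vanish nowhere. Hence $F\subset K_i\subset F+\mathrm{span}(e_i,e_{i'})$, where $i'$ is the replica of $i$. With
$$s_k=(\mathbf 1^Td_k,\ u^Td_k,\ v^Td_k),$$
it follows that
$$H(s)\le I(\Pi_id;\Pi_jd)\le H(s)+2n\log2. \tag{17}$$
By (7) it suffices to estimate $H(s)$. The trivial bound $H(s)\le3n\log(N+1)$ gives the right side of (15).

Put $X=\Pi_Fx_0$ and $Z=(X,s)$. Because $F$ is invariant and contains the indicators of the layers, $X$ and $s_0,\dots,s_{k-1}$ determine $b_k$. By (10),
$$H(d\mid Z)\ge n\Lambda(F^\perp)-H(s)-O(1). \tag{18}$$
Let $\Lambda_*$ be the sum of the positive exponents of all the $J_p$. Both $\Lambda_*$ and $H_{KS}$ are at most $\Lambda(F^\perp)+3\log2$.

The idea is to compare the network with independent driven pairs. Let $P_k$ be the law of $d_k$ given $Z$ and all earlier carries. Let $Q_k=\prod_pQ_k^p$ be a product law, where $Q_k^p$ depends on $Z$ and the earlier carries of pair $p$. Write $\langle\cdot\rangle$ for the expectation averaged over $k<n$, and suppose that
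$$\langle-\log Q_k(d_k)\rangle\le\Lambda_*+o(1). \tag{19}$$
Let $\kappa_k=\mathbb E\,\mathcal D(P_k\|Q_k)$, and let $q_k$ be the largest probability that $Q_k$ gives to a value of $s_k$. Then
$$\langle\log(1/q_k)\rangle\le\langle\kappa_k\rangle\le\tfrac1nH(s)+3\log2+o(1). \tag{20}$$
The first inequality holds because $s_k$ is constant under $P_k$. The second follows from $\langle\kappa_k\rangle=\langle-\log Q_k(d_k)\rangle-H(d\mid Z)/n$, together with (18) and (19).

To prove (15), let $Q_k^p$ be the true law of $d_k^p$ given $Z$ and the past of that pair. The left side of (19) is $\frac1n\sum_pH(d^p\mid Z)$, so (19) follows from (9). Put $Y_k=H(Q_k)/(N\log2)\in[0,1]$. Subadditivity and (18) give
$$\langle Y_k\rangle N\log2\ge H_{KS}-C\log N-o(1).$$

Under $Q_k$ the carries within one layer are independent bits. By $H_2(r)\le2\log2\sqrt{r(1-r)}$ and the Cauchy–Schwarz inequality, the total carry of one of the layers has variance $w\ge NY_k^2/8$. Its characteristic function is bounded by $e^{-2w\theta^2/\pi^2}$ on $[-\pi,\pi]$, so its point probabilities are at most $\sqrt{\pi/(8w)}$. This total is a function of $s_k$. Hence
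$$\log(1/q_k)\ge\log^+\!\big(Y_k\sqrt{N/\pi}\big)\ge Y_k\log\big(Y_k\sqrt{N/\pi}\big)\ge\tfrac12Y_k\log N-1 .$$
Substituting in (20) proves (15).

#### The sharp law at fixed coupling

To prove (16) we may take $N$ large. Put $\tau=a+2\sigma$.

*A driven pair.* Run (13) with a prescribed drive and a uniform initial state, and call the resulting law $\nu$. Given its past carries, the pair is uniform on a convex polygon $W_k$, where
$$W_{k+1}=(J_pW_k+b_k-d_k^p)\cap[0,1)^2.$$
The carry $d_k^p$ has conditional probability $|W_{k+1}|/(|W_k|\det J_p)$.

We need a Lasota–Yorke inequality and loss of memory, in the manner of Refs. [20,21]. For $f$ supported in the unit square and extended by zero, let
$$\|f\|=\sum_{i=1}^2\int\omega(z_i)\,|\partial_if|,$$
with $\omega=3/2$ on $[0.4,0.6]$ and $\omega=1$ elsewhere. Let $g$ be the push-forward of $f$ under $z\mapsto y=J_pz+b_k$. Cut $g$ along the lines $y_i=1$, and translate the four pieces $f_1,\dots,f_4$ back to the unit square.

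The cut at $y_i=1$ creates jumps of total size at most $10\|f\|_1$ plus the mass of $|\partial_ig|$ in the strip $|y_i-1|<0.1$. After translation these jumps and this strip have weight one. So $|\partial_ig|$ is counted with weight at most $2$ in the strip and $3/2$ outside it. For small $\tau$ the strip comes from $z_i\in[0.4,0.6]$, so both weights are at most $\frac32\omega(z_i)$. Since $J_p^{-1}$ is within $C\tau$ of $\frac12\mathbb I$,
$$\sum_{j=1}^4\|f_j\|\le(\tfrac34+C\tau)\|f\|+20\|f\|_1\le0.8\|f\|+20\|f\|_1. \tag{21}$$
In particular, $\psi_k=\|\mathbf 1_{W_k}\|/|W_k|$ satisfies
$$\mathbb E_\nu[\psi_{k+1}\mid W_k]\le0.8\,\psi_k+20. \tag{22}$$

If $\int f=0$, then $j$ steps of the uncoupled map leave an $L^1$ norm of at most $2^{-j}\|f\|$. One coupled step differs from an uncoupled one by at most $C\tau\|f\|$ in $L^1$. Combining these facts with (21), after $2j$ coupled steps the weighted norm is at most $C(0.8^j+j\tau)\|f\|$. Choose $j$ and then $\tau_0$ to make this factor at most $1/2$. Memory is then lost exponentially, uniformly in the drive.

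Call $W_k$ *large* if it contains $[1/4,3/4]^2$. For small $\tau$, each of the four carries then has probability at least $1/25$. A convex polygon has inradius at least its area divided by its perimeter. So if $\psi_k\le202$, then $W_k$ contains a disc of radius $1/202$, and hence a dyadic square of side $2^{-9}$.

For the uncoupled map, the successive preimages of $[1/4,3/4]^2$ along the nine carries of this square lie in the interior of the unit square. The last one lies in the interior of the dyadic square. This persists for small $\tau$, so $W_{k+9}$ is large with probability at least $4^{-10}$.

Using (22), Markov's inequality and the loss of memory, we can fix $m=\lceil C\log N\rceil$ such that, conditionally on any $W_{k-m}$ with $\psi_{k-m}\le N$:

- (A) the $\nu$-law of $d_k^p$ is within $1/N$ of its unconditional $\nu$-law in total variation;
- (B) $W_k$ is large with $\nu$-probability at least $c_0=4^{-11}$.

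*Comparison with the network.* Now let $Q_k^p$ be the conditional law of the next carry under $\nu$, evaluated on the true drive and the true past of pair $p$. Then
$$\langle-\log Q_k(d_k)\rangle=\Lambda_*+\tfrac1n\sum_p\mathbb E\log(1/|W_n^p|).$$
Let $\varrho$ be the least distance of $x_0,\dots,x_n$ from the boundary of the cube. As $J_p$ expands, induction shows that $W_n^p$ contains a disc of radius $\varrho$. By (9) and $\det J=e^{H_{KS}}$, the densities of $x_0,\dots,x_n$ are at most $e^{o(n)}$. Hence $\Pr(\varrho<r)\le re^{o(n)}$ and $\mathbb E\log(1/\varrho)=o(n)$. So (19) holds, and (20) gives $\langle\kappa_k\rangle\le C\log N$ for large $n$.

Let $\kappa_k^p$ be the expected relative entropy of the $p$-th marginal of $P_k$ with respect to $Q_k^p$. Since $Q_k$ is a product, $\sum_p\kappa_k^p\le\kappa_k$. By (5) and (22),
$$\mathbb E\log(\psi^p_{k+1}+N)\le\mathbb E\log(0.8\psi_k^p+20+N)+\kappa_k^p.$$
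Summing over $k$ and $p$ gives
$$\sum_p\Big\langle\log\frac{\psi_k^p+N}{0.8\psi_k^p+20+N}\Big\rangle\le C\log N.$$
The logarithm is always at least $-20/N$, and it is at least $\log(20/19)$ when $\psi_k^p>N\ge200$. The number $B_k$ of pairs with $\psi_k^p>N$ therefore satisfies
$$\langle B_k\rangle\le C\log N. \tag{23}$$

*Upper bound.* Condition on $Z$ and the carries before time $k-m$. By the chain rule and convexity, the law of $d^p_{k-m},\dots,d_k^p$ has expected relative entropy at most $\sum_{j=k-m}^k\kappa_j^p$ with respect to the corresponding conditional $\nu$-law. Pinsker's inequality and (A) give
$$\mathbb E\big|\mathbb E[d_k^p\mid Z]-\mathbb E_\nu d_k^p\big|\le C\Big[\Big(\sum_{j=k-m}^k\kappa_j^p\Big)^{1/2}+\Pr(\psi^p_{k-m}>N)+\frac1N\Big].$$
The three components of $s_k$ are sums over $L=N_1$, $\ell$ and $N_1-\ell$ pairs. Each equals its own conditional mean given $Z$. By the Cauchy–Schwarz inequality and (23), each deviates from its $\nu$-mean by at most $C\sqrt{1+L}\,\log N$ on average.

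That $\nu$-mean depends only on $b_0,\dots,b_k$, and hence only on $X,s_0,\dots,s_{k-1}$. An integer variable with mean absolute deviation $r$ from a known number has entropy at most $\log(1+r)+C$, by comparison with a two-sided geometric law. The chain rule and Jensen's inequality yield
$$\tfrac1nH(s\mid X)\le\Phi+3\log\log N+C.$$
Finally, $I(s;X)\le H(d)-H(d\mid X)\le3n\log2+o(n)$ by (9) and (10). With (17), this is the upper bound in (16).

*Lower bound.* Let $g_1$ and $g_2$ count the linked and unlinked pairs with large $W_k^p$. For such a pair, $Q_k^p$ contains the uniform law with weight $4/25$. The joint characteristic function of the sum and difference of its two carries is thus bounded by
$$\tfrac{21}{25}+\tfrac2{25}|\cos\theta+\cos\theta'|\le e^{-(\sin^2\theta+\sin^2\theta')/25}.$$
Fourier inversion in three variables gives
$$q_k\le C\big[(1+g_1+g_2)(1+g_1)(1+g_2)\big]^{-1/2}. \tag{24}$$

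Suppose that the linked or the unlinked class has $L\ge\log^3N$ pairs. If $B_{k-m}\le L/2$, then under the product of the laws $\nu$, (B) and Chernoff's bound show that fewer than $c_0L/4$ of them are large with probability at most $e^{-cL}$. Transfer this to the true law by (5), and use (23) for the event $B_{k-m}>L/2$. The time-averaged probability of so few large pairs is at most $C\log^2N/L\le C/\log N$.

Outside these events, (24) gives $\log(1/q_k)\ge\Phi-C\log\log N$. This is because one class has at least $N_1/2$ pairs, while a class with fewer than $\log^3N$ pairs contributes at most $C\log\log N$ to $\Phi$. Since $\Phi\le C\log N$ and $q_k\le1$, the exceptional events cost only a constant. Equations (17) and (20) complete the proof of (16).

### The bottleneck effect

Scarce interlinks affect information and synchronisation very differently. Let $i,i'$ be the ends of an interlink between two rings, two all-to-all layers, or the hubs of two stars. Let $R$ be the invariant subspace of vectors that, within each layer, depend only on the distance from $i$ or $i'$.

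For $\ell=1$, $M$ acts on $R$ as a tridiagonal matrix with nonzero off-diagonal entries. Its eigenvalues are simple, so each eigenvector is even or odd under exchange of the layers. An eigenvector vanishing at $i$ would vanish at $i'$, and then everywhere by the three-term recurrence. Hence $K_i=K_{i'}=R$.

For $\ell=N_1$, the eigenvalues on $R$ are those of the tridiagonal matrix of one layer, together with their shifts by $2\sigma$, and no eigenvector vanishes at $i$. So again $K_i=K_{i'}=R$, except for the finitely many ratios $\sigma/\varepsilon$ at which these eigenvalues collide.

In both cases (8) gives $I_0=2\sum_j\beta(n_j)$. Here $n_j$ counts the nodes of a layer at distance $j$ from $i$, and $\beta(r)$ is the entropy of a sum of $r$ fair bits. Since $\beta(2)=\frac32\log2$,
$$I_0=\begin{cases}(\frac34N+\frac12)\log2,&\text{rings, }N_1\text{ odd},\\[2pt](\frac34N+1)\log2,&\text{rings, }N_1\text{ even},\\[2pt]2\log2+2\beta(N_1-1),&\text{stars and all-to-all.}\end{cases} \tag{25}$$
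Removing all the other interlinks thus leaves the weak-coupling MIR unchanged. For all-to-all layers with $N_1=4$, its value is $8\log2-\frac32\log3$. Every Lyapunov exponent tends to $\log2$ in this limit, so no sum or difference of exponents gives this value.

For synchronisation the bottleneck is severe. Take any two layers of equal size, with arbitrary links and weights, and let $\alpha$ be the fraction of nodes that have an interlink. The vector $u+v$ is orthogonal to $\mathbf 1$, and $J(u+v)$ equals $\pm2$ at every unlinked node. The largest transverse exponent therefore satisfies
$$\lambda_\perp\ge\log2+\tfrac12\log(1-\alpha). \tag{26}$$
**Linearly stable complete synchronisation thus requires $\alpha>3/4$.**

This threshold is sharp. For $\alpha=\ell/N_1>3/4$, take all-to-all layers with $a=2$ and $\sigma=1-\zeta$. Reduce the weight of each intralink between two linked nodes by $(1-\zeta)/\ell$, which leaves it positive. This lowers by $1-\zeta$ exactly those modes that are supported on linked nodes and sum to zero in each layer. The nonzero eigenvalues now belong to $\{1+\zeta,\,2,\,3-\zeta,\,\mu_\pm\}$. As $\zeta\to0^+$ we have $\mu_\pm\to2\pm2\sqrt{1-\alpha}$, so for small $\zeta$ they all lie in $(1,3)$.

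With equal weights and $\ell\ge2$, all-to-all layers are stable exactly when $a+2\sigma<3$ and $\mu_->1$. By (14), $\mu_-\le\frac12(a+2\sigma)(1-\sqrt{1-\alpha})$, with equality at $a=2\sigma$. Stabilising couplings then exist if and only if $\alpha>8/9$.

## Discussion

The Lyapunov spectrum fixes how much information these networks produce. How much two nodes share depends also on how the visible modes lie relative to the integer lattice of carries. Equation (8) expresses this for any topology, and Eq. (16) gives the sharp law for large all-to-all networks at fixed coupling. In those networks, stabilising the intralayer modes lowers the MIR from order $\log N$ to at most $2\log2$.

Under (2), Eq. (6) gives $I_C\le\log2\le\mathrm{MIR}$. At fine resolution, $I_C$ is therefore a lower bound for Shannon's rate. References [12,13] estimate that rate from equal-time measurements and a decorrelation time, without delay reconstruction. Our results do not address that estimator.

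Our formulas require $\delta<\delta_0$, and $\delta_0$ depends on the size and the coupling, so the resolution must be refined before either limit is taken. Resonant couplings are covered by (6), but not by (7), (8), (15) or (16). We have not determined the sharp coefficient of $\log N$ beyond $\tau_0$, and we make no claim about the Hindmarsh–Rose networks of Ref. [12].
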